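\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\title{On the diffusions with convex level sets in convex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all linear elliptic operators whose potentials in convex rings have convex level sets. Up to a positive factor, they are the Laplacians of the three space forms, written in projective coordinates, with an absorption $V$ such that $V\equiv0$ or $V^{-1/2}$ is concave. We also show that the Gabriel--Lewis theorem holds on a Riemannian manifold exactly when the curvature is constant, that Borell's theorem on space-time level sets singles out Euclidean space among complete simply connected manifolds, and that convexity in the variables $(x,\sqrt t)$ characterizes the heat equation. The same technique shows that Korevaar's structure condition for quasilinear equations is necessary in dimension at least three, and that the Gabriel--Lewis theorem fails in the Heisenberg group.
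\end{abstract}

\noindent\textbf{Keywords.} Convex ring, quasiconcavity, space-time level set, heat equation, space form

\section{Introduction}

Let $D\subset\R^n$, $n\ge2$, be open and convex. A \emph{convex ring} in $D$ is a set $\Omega=\Omega_0\setminus\overline\Omega_1$, where $\Omega_1\Subset\Omega_0\Subset D$ are nonempty convex open sets. We consider an operator
\[
L=a^{ij}(x)\partial_{ij}+b^i(x)\partial_i
\]
with smooth coefficients and $a=(a^{ij})>0$ in $D$, and a smooth function $c\ge0$. The \emph{potential} of $\Omega$ for $L-c$ is the solution of
\begin{equation}\label{E}
Lu=cu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega_0,\qquad u=1\ \text{ in }\overline\Omega_1 .
\end{equation}
Its parabolic counterpart is the bounded solution of
\begin{equation}\label{P}
\begin{cases}
u_t=Lu&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }(\Omega\times\{0\})\cup(\partial\Omega_0\times[0,\infty)),\\
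u=1&\text{in }\overline\Omega_1\times[0,\infty).
\end{cases}
\end{equation}
A function is \emph{quasiconcave} if all the sets $\{u\ge k\}$ are convex.

\begin{definition}
The operator $L-c$ has the \emph{ring property} if the potential of every convex ring in $D$ is quasiconcave. A solution of \eqref{P} is \emph{spatially}, \emph{space-time} or \emph{parabolically} quasiconcave if, respectively, each $u(\cdot,t)$, the function $u(x,t)$, or the function $u(x,t^2)$ is quasiconcave.
\end{definition}

Since $u_t\ge0$, each of these three notions is stronger than the one before.

The Laplacian has the ring property by the theorems of Gabriel \cite{Ga} and Lewis \cite{Le}. Much of the later theory asks which other equations share it. Sufficient structure conditions were found by Caffarelli--Spruck \cite{CS}, Korevaar \cite{Ko}, Bianchini--Longinetti--Salani \cite{BLS} and Bian--Guan--Ma--Xu \cite{BGMX}. Borell \cite{Bo85} worked with Schr\"odinger operators $\Delta-V$ for which $V^{-1/2}$ is concave. Harmonic functions in the hyperbolic plane were treated by Papadimitrakis \cite{Pa}, and in all space forms by Ma--Zhang \cite{MZ}. On the negative side there are counterexamples for particular equations: those of Monneau--Shahgholian \cite{MS} and Hamel--Nadirashvili--Sire \cite{HNS} for semilinear equations, and that of Qin \cite{Qi} for Gaussian capacity. See \cite{Zh} for a recent survey.

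The parabolic theory starts from the following result.

\begin{theorem}[Borell \cite{Bo82}]\label{Borell}
For $L=\Delta$, the solution of \eqref{P} is space-time quasiconcave.
\end{theorem}

Ishige--Salani \cite{IS} improved this to parabolic quasiconcavity and treated more general equations. Chen--Ma--Salani \cite{CMS} proved a constant rank theorem for the space-time level sets. Chau--Weinkove obtained strong convexity \cite{CW2}, and counterexamples with nonzero initial data \cite{CW1}.

These works give either sufficient conditions or single counterexamples. Here we find the exact range of the classical theorems. For a symmetric matrix $S$, a vector $\beta$ and a number $\kappa$, put
\begin{equation}\label{LA}
\begin{gathered}
A=\begin{pmatrix}\kappa&-\beta^T\\-\beta&S\end{pmatrix},\\
L_Au=(S+\beta\otimes x+x\otimes\beta+\kappa\, x\otimes x):D^2u+2(\beta+\kappa x)\cdot\nabla u .
\end{gathered}
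\end{equation}
Where it is elliptic, $L_A$ is a positive multiple of the Laplacian of the sphere, of Euclidean space or of hyperbolic space, in coordinates in which geodesics are straight lines (Section 2.1).

\begin{theorem}\label{T1}
The operator $L-c$ has the ring property if and only if
\[
L-c=m\,(L_A-V)\quad\text{in }D,
\]
where $A$ is a constant matrix, $m$ is a positive function, and either $V\equiv0$, or $V>0$ and $V^{-1/2}$ is concave.
\end{theorem}

Thus, up to the factor $m$, the admissible second and first order coefficients form a finite-dimensional family.

\begin{corollary}\label{C}
Suppose that $a$ is a scalar matrix at each point, or that $D=\R^n$ and the ratios of the eigenvalues of $a$ are bounded. Then $L$ has the ring property if and only if $b\equiv0$ and $a=mS$ with $S$ constant.
\end{corollary}

In particular every nonzero drift added to $\Delta$, and every nonconstant conductivity $\sigma$ in $\operatorname{div}(\sigma\nabla u)$, destroys the Gabriel--Lewis theorem. The drift $-x$ is the case $p=2$ of \cite{Qi}.

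\begin{theorem}\label{T2}
In each statement below, the property of the solution $u$ of \eqref{P} is required for every convex ring in $D$.
\begin{enumerate}
\item[(1)] $u$ is parabolically quasiconcave if and only if $a$ is constant and $b\equiv0$.
\item[(2)] If $u$ is space-time quasiconcave, then $L=mL_A$ with $m$ concave. When $a$ is scalar, $u$ is space-time quasiconcave if and only if $L=m\Delta$ with $m$ concave.
\item[(3)] If $u$ is spatially quasiconcave, then $L=mL_A$ with $\sqrt m$ concave. The latter condition is equivalent to quasiconcavity of $\int_0^\infty e^{-\lambda t}u(\cdot,t)\,dt$ for all $\lambda>0$.
\item[(4)] If $D=\R^n$ and $L$ is uniformly elliptic, then each of the three kinds of quasiconcavity holds if and only if $a$ is constant and $b\equiv0$.
\end{enumerate}
\end{theorem}

On a Riemannian manifold we call a set convex if any two of its points are joined by a unique minimizing geodesic and this geodesic stays in the set. Convex rings and quasiconcavity are defined accordingly, and $M\times\R$ carries the product metric.

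\begin{theorem}\label{T3}
Let $(M,g)$ be a connected Riemannian manifold of dimension $n\ge2$.
\begin{enumerate}
\item[(1)] $\Delta_g$ has the ring property in a neighborhood of each point if and only if $g$ has constant sectional curvature.
\item[(2)] For a constant $\lambda>0$, $\Delta_g-\lambda$ has the ring property in a neighborhood of each point if and only if $g$ has constant nonpositive sectional curvature.
\item[(3)] Let $M$ be complete and simply connected. The solution of \eqref{P} with $L=\Delta_g$ is space-time quasiconcave for every convex ring if and only if $M$ is Euclidean space.
\end{enumerate}
\end{theorem}

So hyperbolic space has the elliptic theorem but not Borell's theorem.

The method is not limited to linear equations. Let $\Theta$ be smooth and positive on $(0,\infty)$, and consider
\begin{equation}\label{Q}
\Delta u+\big(\Theta(|\nabla u|)-1\big)\frac{u_iu_ju_{ij}}{|\nabla u|^2}=0 .
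\end{equation}
This is $\operatorname{div}(\sigma(|\nabla u|)\nabla u)=0$ when $\Theta(p)=1+p\sigma'(p)/\sigma(p)$. Korevaar's theorem \cite{Ko} for \eqref{Q} assumes that $\Theta^{-1/2}$ is convex. By a solution of \eqref{Q} we mean a $C^1$ function which is $C^2$ and satisfies the equation where $\nabla u\ne0$.

\begin{theorem}\label{T4}
Let $n\ge3$. Suppose that for every convex ring in $\R^n$ and every $\e>0$, equation \eqref{Q} has a quasiconcave solution $u\in C(\overline\Omega_0;[0,\e])$ with $u=0$ on $\partial\Omega_0$ and $u=\e$ in $\overline\Omega_1$. Then $\Theta^{-1/2}$ is convex.
\end{theorem}

For example, $\operatorname{div}((1+|\nabla u|^2)\nabla u)=0$ has $\Theta^{-1/2}=1-p^2+O(p^4)$. It therefore has a solution with a nonconvex level set in some convex ring.

\begin{remark}
(1) Failure of quasiconcavity is a strict inequality between three values of $u$, and the solutions of \eqref{E} and \eqref{P} depend continuously on the ring. Theorems \ref{T1} and \ref{T2} are therefore unchanged if only smooth, strictly convex rings are allowed.

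(2) The main novelty is necessity. Sufficiency in Theorem \ref{T1} is essentially known when $V=0$ \cite{MZ} and when $L_A=\Delta$ \cite{Bo85,BLS}; we prove all cases at once. Our sufficiency proofs adapt the multi-point maximum principle of \cite{Ga,Bo82,IS}. Thin domains have produced counterexamples before, see \cite{Wa,Zh}. Related questions on the preservation of convexity or concavity of \emph{functions} were studied in \cite{JT} and, on manifolds, in \cite{ITT}.

(3) Two parabolic questions are left open. We do not know whether the necessary conditions in Theorem \ref{T2}(2),(3) are sufficient in the remaining cases. In particular we do not know whether the solution of \eqref{P} in hyperbolic space is spatially quasiconcave.
\end{remark}

Section 2 describes the operators $L_A$ and develops the thin ring technique. Theorem \ref{T1} and Corollary \ref{C} are proved in Section 3, Theorem \ref{T2} in Section 4, and Theorem \ref{T3} in Section 5. Section 6 contains Theorem \ref{T4} and the Heisenberg group.

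\section{Basic formulas and the thin ring technique}

We write $\Gamma(f,g)=a^{ij}f_ig_j$. We often use that a pointwise limit of quasiconcave functions is quasiconcave.

\subsection{The operators $L_A$}

For $X=(X_0,X')\in\R^{n+1}$ with $X_0>0$, set $U(X)=u(X'/X_0)$. At $X=(1,x)$ we have $U_{ij}=u_{ij}$, $U_{0i}=-u_i-x_ju_{ij}$ and $U_{00}=2x_iu_i+x_ix_ju_{ij}$. Hence
\begin{equation}\label{hom}
A:D^2U(X)=X_0^{-2}\,(L_Au)(X'/X_0).
\end{equation}
We identify affine functions on $\R^n$ with linear functions on $\R^{n+1}$, and regard $A$ as a bilinear form on them. For $L=L_A$,
\begin{equation}\label{ell}
\Gamma(\ell,\ell)(x)=A(\ell,\ell)\quad\text{whenever }\ell\text{ is affine and }\ell(x)=0 .
\end{equation}
So $L_A$ is elliptic at $x$ exactly when $A$ is positive definite on the affine functions that vanish at $x$. If $\ell,\rho$ are affine and $\phi=\ell/\rho$, then \eqref{hom} gives
\begin{equation}\label{pencil}
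L_A\big(F(\phi)\big)=\rho^{-2}(\alpha F')'(\phi),\qquad \alpha(t)=A(\ell-t\rho,\ell-t\rho).
\end{equation}

By \eqref{hom} and \eqref{ell}, a projective change of variables reduces an elliptic $L_A$, up to a positive factor, to the case $S=I$, $\beta=0$. In the Beltrami coordinates of the space form of curvature $K$, geodesics are straight and
\begin{equation}\label{Bel}
\Delta_g=(1+K|x|^2)\,L_A,\qquad S=I,\quad\beta=0,\quad\kappa=K .
\end{equation}

\subsection{An expansion in thin slabs}

Let $B_r=B_r(x_0)$, and let $\phi$ be smooth on $\overline B_r$ with $\phi(x_0)=0$ and $\nabla\phi\neq0$. Consider
\[
Qw=a^{ij}(x,\nabla w)w_{ij}+b(x,\nabla w),
\]
with $a\ge0$ and with coefficients smooth on $\overline B_r\times(\R^n\setminus\{0\})$. Assume that $\gamma=a^{ij}(x,-\nabla\phi)\phi_i\phi_j>0$, and put
\[
G=-Q[-\phi]/\gamma,\qquad S_\e=B_r\cap\{0<\phi<\e\}.
\]
For $Q=L$ we have $G=L\phi/\Gamma(\phi,\phi)$.

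\begin{lemma}\label{slab}
Let $w_\e\in C(\overline S_\e)\cap C^1(S_\e)$ satisfy $0\le w_\e\le\e$, with $w_\e=\e$ on $\{\phi=0\}$ and $w_\e=0$ on $\{\phi=\e\}$. Suppose that $w_\e$ is $C^2$ and $|Qw_\e|\le C_0\e$ where $\nabla w_\e\neq0$. Then
\[
w_\e=\e-\phi-\tfrac12G\,\phi(\e-\phi)+O(\e^3)\quad\text{in }S_\e\cap B_{r/2}.
\]
In particular, if $x_\e\to y\in B_{r/2}$ and $\e^{-2}(\phi(x_\e)-\e/2)\to\sigma$, then
\begin{equation}\label{lim}
\e^{-2}\big(w_\e(x_\e)-\e/2\big)\longrightarrow-\sigma-G(y)/8 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_1\in S_\e\cap B_{r/2}$ and set
\[
w^\pm=\e-\phi-\tfrac12G\phi(\e-\phi)\pm\e\big(N\phi(\e-\phi)+8r^{-2}|x-x_1|^2\big).
\]
For small $\e$ we have $w^-\le w_\e\le w^+$ on $\partial S_\e$. If $N\e\le1$, then in $S_\e$
\[
\nabla w^\pm=-\nabla\phi+O(\e),\qquad
D^2w^\pm=-D^2\phi+(G\mp2N\e)\nabla\phi\otimes\nabla\phi+O(\e),
\]
with constants independent of $N$ and $x_1$. By the definition of $G$, a large fixed $N$ gives $\pm Qw^\pm<-C_0\e$ for all small $\e$.

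At a positive maximum of $w_\e-w^+$ the two gradients would be equal and nonzero. Then $Qw_\e\le Qw^+<-C_0\e$, which is impossible. Thus $w_\e\le w^+$, and likewise $w_\e\ge w^-$. Now evaluate at $x_1$.
\end{proof}

\subsection{A convexity test}

Let $\ell$ be smooth and convex on $\overline B_{2r}$ with $\ell(x_0)=0$ and $\nabla\ell(x_0)\ne0$. Let $\rho$ be affine and positive there, let $\phi=\ell/\rho$, and take $r$ small. The sets
\begin{equation}\label{ring}
\Omega_1=B_r\cap\{\ell<0\},\qquad\Omega_0=B_{2r}\cap\{\ell<\e\rho\}
\end{equation}
form a convex ring which contains $S_\e$.

\begin{lemma}\label{test}
Suppose that the functions $w_\e$ are quasiconcave in $\Omega_0$ and satisfy the hypotheses of Lemma \ref{slab}. Let $\Pi$ be a two-dimensional plane through $x_0$ on which, near $x_0$, $\ell$ is affine and nonconstant. Then $\rho G$ is convex near $x_0$ on the line $\Pi\cap\{\ell=0\}$.
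\end{lemma}

\begin{proof}
Choose $e$ parallel to $\Pi$ with $\partial_e\ell=1$. For $y$ on the line and $\tau\in\R$, let $x_\e(y,\tau)$ be the point of $y+\R e$ near $y$ at which $\ell-\e\rho/2=\e^2\tau$. This point is an affine function of $(y,\tau)$. By \eqref{lim}, the function $-\tau/\rho(y)-G(y)/8$ is quasiconcave. Hence $\{\tau\le-\rho G/8\}$ is convex.
\end{proof}

\section{The classification of linear elliptic operators}

In Sections 3.1--3.3 we assume that $L-c$ has the ring property.

\subsection{Step 1: identities along hyperplanes}

Let $\ell$ be affine with $\nu=\nabla\ell\ne0$, and let $x_0\in H=D\cap\{\ell=0\}$. For affine $\rho$ define a function on $H$ by
\[
T\rho=\frac{\Gamma(\ell,\rho)-\frac12\rho\,L\ell}{\Gamma(\ell,\ell)} .
\]
Suppose $\rho(x_0)>0$, and let $u_\e$ be the potential of \eqref{ring}. Then $w_\e=\e u_\e$ satisfies $Lw_\e=O(\e)$, so Lemma \ref{test} applies. On $H$ we have $\nabla\phi=\nu/\rho$ and $L\phi=L\ell/\rho-2\Gamma(\ell,\rho)/\rho^2$. Therefore $\rho G=-2\rho\,T\rho$, and this function is convex on $H$ near $x_0$.

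Replacing $\ell$ by $-\ell$ changes the sign of $T$. So the Hessian of $\rho\,T\rho$ along $H$ vanishes at $x_0$. This Hessian is a quadratic polynomial in $\rho$, so the restriction $\rho(x_0)>0$ can be dropped. We conclude that
\[
\rho\,T\rho\ \text{ is affine on }H\text{ for every affine }\rho .
\]
Apply this to $1$, $\rho$ and $\rho+1$. It shows that $T1$ and $\rho\,T1+T\rho$ are affine, so $T\rho$ is a polynomial. If $\rho$ is nonconstant on $H$, comparing degrees shows that $T\rho$ is constant. Such $\rho$ span all affine functions, because $n\ge2$. Hence $T\rho$ is constant on $H$ for every $\rho$.

Taking $\rho=1$ and $\rho=x_i$, we find that
\[
\frac{b\cdot\nu}{a(\nu,\nu)}\qquad\text{and}\qquad\frac{a\nu-\frac12(b\cdot\nu)x}{a(\nu,\nu)}
\]
are constant on $H$. Differentiating gives, at every point of $D$ and for all $\xi\perp\nu$,
\begin{equation}\label{id}
(\partial_\xi a)\nu-\tfrac12(b\cdot\nu)\xi=\lambda\,a\nu,\qquad\partial_\xi b\cdot\nu=\lambda\,b\cdot\nu,
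\end{equation}
where $\lambda=\partial_\xi\log a(\nu,\nu)$.

\subsection{Step 2: integration of the identities}

Fix a point and put $E(\xi)=\partial_\xi a-\frac12(\xi\otimes b+b\otimes\xi)$. By \eqref{id}, every $\nu\in\xi^\perp$ is an eigenvector of $a^{-1}E(\xi)$. So $\lambda=\lambda(\xi)$ does not depend on $\nu$. The symmetric matrix $E(\xi)-\lambda(\xi)a$ annihilates $\xi^\perp$, and hence
\[
E(\xi)=\lambda(\xi)a+\mu(\xi)\,\xi\otimes\xi
\]
for some number $\mu(\xi)$. In linear coordinates with $a=I$ at the point, this gives
\[
E^{12}(\xi)\,(\xi_1^2-\xi_2^2)=(E^{11}-E^{22})(\xi)\,\xi_1\xi_2 .
\]
The linear form $E^{12}$ therefore vanishes on $\{\xi_1=0\}$ and on $\{\xi_2=0\}$, so it is zero. Thus $\mu(\xi)=0$ when $\xi_1\xi_2\ne0$. By continuity $E(\xi)=\lambda(\xi)a$ for all $\xi$, and $\lambda=\frac1n\operatorname{tr}(a^{-1}E)$ is a smooth one-form.

Write $\nabla_k=\partial_k-\lambda_k$. The second identity in \eqref{id} says that $\nabla_\xi b$ is parallel to $\xi$ for every $\xi$. Consequently, for some function $\kappa$,
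\begin{equation}\label{sys}
\nabla_ka^{ij}=\tfrac12(\delta_k^ib^j+\delta_k^jb^i),\qquad\nabla_kb^i=2\kappa\,\delta_k^i .
\end{equation}
Then $\nabla_k\nabla_la^{ij}=\kappa(\delta^i_l\delta^j_k+\delta^j_l\delta^i_k)$ is symmetric in $k$ and $l$. On the other hand $[\nabla_k,\nabla_l]=\partial_l\lambda_k-\partial_k\lambda_l$. So $\lambda$ is closed, and $\lambda=d\log m$ in the convex set $D$.

After division of $L$ by $m$, \eqref{sys} holds with $\partial_k$ in place of $\nabla_k$. For $i\ne k$ we get $2\partial_k\kappa=\partial_i\partial_kb^i=0$ (no summation). So $\kappa$ is constant, $b=2(\beta+\kappa x)$, and $a$ is as in \eqref{LA}. This proves $L=mL_A$.

\subsection{Step 3: the zero order term}

We may now assume that the operator is $L_A-V$, with $V=c/m\ge0$. Take $\ell,\rho$ affine as in Step 1, with $\rho(x_0)>0$. Near $x_0$ set
\[
\psi=\int_0^{\ell/\rho}\frac{\alpha(0)}{\alpha(t)}\,dt,\qquad F=\frac{V}{\Gamma(\psi,\psi)} .
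\]
By \eqref{pencil}, $L_A\psi=0$, and the level sets of $\psi$ are flat. Let $u$ be the potential of the convex ring formed by $B_r\cap\{\psi<0\}$ and $B_{2r}\cap\{\psi<\e\}$. Lemma \ref{slab}, with $\psi$ in place of $\phi$ and $G=0$, gives $u=1-\psi/\e+O(\e^2)$ in $S_\e\cap B_{r/2}$.

Let $g''(t)=1-t$ and $g(0)=g(1)=0$, so that $g(\frac12)=-\frac1{16}$. In $S_\e\cap B_{r/2}$ the function
\[
z=\e^{-2}(u-1+\psi/\e)-F\,g(\psi/\e)
\]
is bounded, vanishes on the two flat faces, and satisfies $L_Az=O(1/\e)$. Comparison with $\pm\big(N\e^{-1}\psi(\e-\psi)+C|x-x_1|^2\big)$ gives $z(x_1)=O(\e)$ for $x_1\in S_\e\cap B_{r/4}$.

Write $\{\psi=\e/2\}=\{\ell=t_\e\rho\}$. We argue as in Lemma \ref{test}, using the points at which $\ell-t_\e\rho=\e^3\tau$. At these points $\e^{-2}(u-\frac12)\to-\tau/\rho-F/16$. Hence $\rho F=\rho^3V/\alpha(0)$ is convex on $H$ near $x_0$. As $\ell$ and $\rho$ are arbitrary, along every line
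\[
V''+6\mu V'+6\mu^2V\ge0\quad\text{for all }\mu\in\R .
\]
Where $V>0$ this says $VV''\ge\frac32V'^2$, that is, $(V^{-1/2})''\le0$. A concave function cannot tend to $+\infty$ at the end of a bounded interval. So either $V>0$ throughout $D$ or $V\equiv0$. Necessity in Theorem \ref{T1} is proved.

\subsection{Step 4: sufficiency}

Let $u$ be a potential for $L_A-V$, with $V$ as in the theorem, and suppose that $u$ is not quasiconcave. Let $v$ solve $(L_A-V)v=\e$ in $\Omega$, with $v=u$ outside $\Omega$. Then $v\le u$, and $v<1$ in $\Omega$. For small $\e>0$ the function
\[
\min\{v(x),v(y)\}-u(z),\qquad x,y\in\overline\Omega_0,\quad z\in[x,y],
\]
has a positive maximum. At a maximum point $z=(1-s)x+sy$ with $x\ne y$ and $0<s<1$.

Let $U$ and $W$ be the extensions of $u$ and $v$ that are homogeneous of degree zero. Put $X=(1-s)(1,x)$, $Y=s(1,y)$ and $Z=X+Y$, and define
\[
f_1(h,k)=W(X+h)-U(Z+h+k),\qquad f_2(h,k)=W(Y+k)-U(Z+h+k).
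\]
Then $\min\{f_1,f_2\}$ has a local maximum at $(0,0)$.

If $v(x)<v(y)$, the choice $k=-h$ shows that $v$ has a positive local maximum at $x\in\Omega$. This contradicts its equation. By symmetry, $v(x)=v(y)=:v_0>u(z)$. Since $\overline\Omega_1$ is convex, $v_0<1$. So $x,y,z\in\Omega$.

There is $\theta\in[0,1]$ such that $f=\theta f_1+(1-\theta)f_2$ satisfies, at $(0,0)$,
\[
Df=0,\qquad D^2f\le0\ \text{ on }\ker(Df_1-Df_2).
\]
If $Df_1\ne Df_2$, this is the multiplier rule. If $Df_1=Df_2$, both vanish, and the minimum of the two quadratic forms $D^2f_1$, $D^2f_2$ is everywhere nonpositive. By Yuan's lemma \cite{Yu}, two such forms have a negative semidefinite convex combination.

Put $P=DW(X)$, $P'=DW(Y)$ and $R=DU(Z)$, and let $H_X,H_Y,H_Z$ be the corresponding Hessians, viewed as quadratic forms. We have obtained $\theta P=(1-\theta)P'=R$ and
\begin{equation}\label{second}
\theta H_X(h)+(1-\theta)H_Y(k)\le H_Z(h+k)\quad\text{whenever }P\cdot h=P'\cdot k .
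\end{equation}
The choice $h=\theta e$, $k=(1-\theta)e$ gives
\[
\mathcal M:=\theta^3H_X+(1-\theta)^3H_Y-H_Z\le0 .
\]

We claim that $A:\mathcal M\le0$. This needs an argument, because $A$ may be indefinite. Let $\Pi=\operatorname{span}(X,Y)$. By \eqref{ell}, $A$ is positive definite on the annihilator $\Pi^\perp$. Let $\pi$ be the $A$-orthogonal projection onto $\Pi^\perp$, and split $A=A_1+A_2$ with
\[
A_1(\ell,\ell)=A(\pi\ell,\pi\ell),\qquad A_2(\ell,\ell)=A(\ell-\pi\ell,\ell-\pi\ell).
\]
Since $A_1\ge0$, we have $A_1:\mathcal M\le0$. The form $A_2$ vanishes on $\Pi^\perp$, so $A_2:H$ depends only on $H|_\Pi$. Moreover, by \eqref{ell}, $A_2(\ell,\ell)\ge0$ if $\ell$ vanishes at one of $X,Y,Z$.

Homogeneity gives $P\cdot X=P'\cdot Y=0$, so $R$ vanishes on $\Pi$. It also gives $\theta H_XX=(1-\theta)H_YY=H_ZZ=-R$. If $\theta>0$, then \eqref{second} with $(h,k)=(Y,-Y)$ gives $H_X(Y)\le0$. Hence $\theta H_X|_\Pi=-\ell\otimes\ell$ for some $\ell$ with $\ell(X)=0$, and $\theta A_2:H_X\le0$. In the same way $(1-\theta)A_2:H_Y\le0$. Finally $(h,k)=(X,0)$ gives $H_Z(X)\ge0$. Hence $H_Z|_\Pi=\ell\otimes\ell$ with $\ell(Z)=0$, and $A_2:H_Z\ge0$. The claim follows.

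Set $\widetilde V(X)=X_0^{-2}V(X'/X_0)$. By \eqref{hom} and the equations for $u$ and $v$, the claim yields
\[
\big(\theta^3\widetilde V(X)+(1-\theta)^3\widetilde V(Y)\big)v_0<\widetilde V(Z)u(z)\le\widetilde V(Z)v_0 .
\]
This is absurd if $V\equiv0$. Otherwise $\omega=\widetilde V^{-1/2}$ is concave and homogeneous of degree one, and H\"older's inequality gives
\[
\frac{\theta^3}{\omega(X)^2}+\frac{(1-\theta)^3}{\omega(Y)^2}\ge\frac1{(\omega(X)+\omega(Y))^2}\ge\frac1{\omega(Z)^2}.
\]
This is again a contradiction, and Theorem \ref{T1} is proved. \qed

\begin{proof}[Proof of Corollary \ref{C}]
By Theorem \ref{T1} it is enough to consider $L=L_A$ and to show $\beta=0$, $\kappa=0$. We have $\partial_\xi a=\frac12(\xi\otimes b+b\otimes\xi)$. If $a$ is scalar, then $b\otimes b$ is scalar at each point, so $b\equiv0$. In the second case, $a(\nu,\nu)=S(\nu,\nu)$ for $\nu\perp x$. So the smallest eigenvalue of $a$ is bounded. Then $a$ is a bounded polynomial, hence constant, and again $b\equiv0$.
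\end{proof}

\section{The convexity of space-time level sets}

We use some standard facts about the solution of \eqref{P}. It is the probability that the diffusion generated by $L$ reaches $\overline\Omega_1$ by time $t$, before leaving $\Omega_0$. It is upper semicontinuous, and continuous away from $\partial\Omega_1\times\{0\}$. In $\Omega\times(0,\infty)$ we have $0<u<1$ and $u_t>0$. As $t\to\infty$, $u$ increases to the potential for $L$. Finally, $\lambda\int_0^\infty e^{-\lambda t}u\,dt$ is the potential for $L-\lambda$.

\subsection{Necessary conditions}

Assume that the solutions are spatially quasiconcave. Letting $t\to\infty$ and applying Theorem \ref{T1}, we get $L=mL_A$.

Let $\ell$ be affine and nonconstant with $\ell(x_0)=0$. Take $\Omega_1=B_r\cap\{\ell<0\}$ and $\Omega_0=B_{2r}$. Let $d$ be the distance to $\Omega_1$ in the metric $a^{-1}$. For $x$ near $x_0$, Varadhan's small time estimate \cite{Va} gives
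\[
\lim_{\e\to0}\ -4\e\log u(x,\e t)=d(x)^2/t .
\]
So spatial, space-time and parabolic quasiconcavity imply, respectively, that near $x_0$ the function $d$ has convex sublevel sets, that $d^2$ is convex, and that $d$ is convex.

Choose $e$ with $\partial_e\ell=1$. For $\ell(y)=0$ and $\tau>0$, \eqref{ell} gives
\[
\lim_{\e\to0}\frac{d(y+\e\tau e)}\e=\frac{\tau}{\sqrt{A(\ell,\ell)\,m(y)}} .
\]
The three properties pass to this limit, and $\ell$ is arbitrary. In the spatial case $\{0<\tau\le\sqrt{m(y)}\}$ is convex, so $\sqrt m$ is concave. In the space-time case $\tau^2/m(y)$ is convex. Testing this on two points with $\tau=m(y)$ shows that $m$ is concave.

In the parabolic case $\tau/\sqrt{m(y)}$ is convex and linear in $\tau$. So its mixed derivatives vanish and $m$ is constant, say $m=1$. Then $\Gamma(\ell,\ell)=\alpha(\ell)$ with $\alpha(t)=A(\ell-t,\ell-t)$. Hence $d=\int_0^\ell\alpha^{-1/2}$ near $x_0$ where $\ell>0$. Convexity of $d$ gives $\alpha'(0)=-2A(\ell,1)\le0$. Using also $-\ell$, we get $A(\ell,1)=0$ for every $\ell$ that vanishes somewhere in $D$. These $\ell$ span all affine functions, so $\beta=0$ and $\kappa=0$.

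\subsection{Sufficient conditions}

If $u$ solves \eqref{P} with $L=\Delta$, then $u(x,t^2)$ solves $u_t=2t\Delta u$. We therefore treat
\[
u_t=m(x,t)\Delta u,\qquad\text{with $m=m(x)>0$ concave, or $m=2t$,}
\]
and show that $u$ is quasiconcave in $(x,t)$. In both cases $m$ is concave in $(x,t)$ and nondecreasing in $t$.

The superlevel sets are closed, so it suffices to test midpoints. Suppose that the test fails, and put $\bar u(x,t)=u(x,t+\eta)+\eta t$. For small $\eta>0$ the upper semicontinuous function
\[
\min\{u(P),u(Q)\}-\bar u(R),\qquad R=\tfrac12(P+Q),
\]
attains a positive maximum over $P,Q\in\overline\Omega_0\times[0,\infty)$. Say $u(P)\le u(Q)$ there. Then $0<u(P)<1$, and $P,R\in\Omega\times(0,\infty)$. Let $\tau=\bar u_t(R)>\eta$, so that $\Delta\bar u(R)\le(\tau-\eta)/m(R)$.

\textbf{CASE 1: $u(P)<u(Q)$.} Varying $P$ alone gives $u_t(P)=\tau/2$ and $\Delta u(P)\le\frac14\Delta\bar u(R)$. Hence $\tau/(2m(P))<\tau/(4m(R))$. This contradicts $2m(R)\ge m(P)$.

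\textbf{CASE 2: $u(P)=u(Q)$.} Now also $Q\in\Omega\times(0,\infty)$. The multiplier rule gives $\theta Du(P)=(1-\theta)Du(Q)=\frac12D\bar u(R)$, and $0<\theta<1$ because the time derivatives are positive. Vary $P$ and $Q$ by $\theta e$ and $(1-\theta)e$, with $e$ spatial. The second order condition gives
\[
\frac\tau2\Big(\frac{\theta^2}{m(P)}+\frac{(1-\theta)^2}{m(Q)}\Big)
=\theta^3\Delta u(P)+(1-\theta)^3\Delta u(Q)\le\frac{\Delta\bar u(R)}4<\frac{\tau}{4m(R)} .
\]
By the Cauchy--Schwarz inequality and concavity, the left side is at least $\tau/(2m(P)+2m(Q))\ge\tau/(4m(R))$. This is a contradiction.

\subsection{Proof of Theorem \ref{T2}}

Part (1) follows from Sections 4.1 and 4.2 and a linear change of variables. Part (2) follows from the same sections and Corollary \ref{C}. The first assertion of (3) is in Section 4.1, and the second is Theorem \ref{T1} with $V=\lambda/m$. For (4), spatial quasiconcavity and Corollary \ref{C} give $b=0$ and $a=mS$. The function $\sqrt m$ is positive and concave on $\R^n$, hence constant. Now (1) applies. \qed

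\section{Convex rings in Riemannian manifolds}

In Sections 5.1 and 5.2 we assume that $\Delta_g-\lambda$ has the ring property near each point, for some constant $\lambda\ge0$. We show that the curvature is constant.

\subsection{Constant curvature: CASE 1, $n\ge3$}

Fix a unit tangent vector $\xi$. Let $(s,y)\in\R\times\R^{n-1}$ be Fermi coordinates along the geodesic with initial velocity $\xi$. Let $R(s)$ be the Jacobi operator in the parallel normal frame, and put $R=R(0)$. By Schur's lemma it is enough to prove that $R$ is a multiple of the identity. Suppose it is not.

Put $y=\e z$. As $\e\to0$, the Christoffel symbols in the coordinates $(s,z)$ converge smoothly on compact sets. The geodesics of the limit connection solve
\begin{equation}\label{Jac}
\ddot s=0,\qquad\ddot z+\dot s^2R(s)z=0 .
\end{equation}
Also $\e^2(\Delta_g-\lambda)=\Delta_z+\e E_\e$, where $E_\e$ is a second order operator with locally bounded coefficients.

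\emph{Step 1: the ring.} For $\eta>0$, to be fixed below, let
\[
f=|z|^2+s^2(Rz\cdot z+\eta)+\chi(s)\quad\text{on }O=\{|s|<\delta,\ |z|<3\}.
\]
Here $\chi$ is smooth and convex, vanishes for $|s|\le\delta/2$, and has $\chi(\pm\delta)=5$. The Hessian of $f$ for the limit connection is $D^2f-(R(s)z\cdot\nabla_zf)\,ds^2$. At $s=0$ it equals $2|dz|^2+2\eta\,ds^2$. So for small $\delta$ it is positive definite on $\overline O$, and the same holds for the Hessian in the metric $g$ when $\e$ is small.

For $0<k\le4$ the set $\{f\le k\}$ is a compact connected subset of $O$, inside a small convex ball. Consider the pairs of its points whose minimizing geodesic stays in it. They form a closed set. They also form an open set, because nearby geodesics stay in $O$, where $f$ is convex. Hence $\{f\le k\}$ is convex, and $\{1<f<4\}$ is a convex ring. Let $u^\e$ be its potential.

\emph{Step 2: the limit.} For $|s|\le\delta/2$, let $u^0(s,\cdot)$ be the harmonic potential of the cross-section of the ring in $\R^{n-1}$. The functions
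\[
u^0\pm\big(C(s-s_1)^2+\e^{1/2}(9-|z|^2)\big)
\]
are barriers on $\{|s|<\delta/2\}$. They show that $u^\e\to u^0$ uniformly for $|s|\le\delta/4$. So $u^0$ is quasiconcave along the solutions of \eqref{Jac}.

\emph{Step 3: the contradiction.} We have $u^0(s,z)=v_{s^2}\big((I+s^2R)^{1/2}z\big)$, where $v_\tau$ solves
\[
(I+\tau R):D^2v_\tau=0\quad\text{in }\{1-\eta\tau<|w|^2<4-\eta\tau\}
\]
with boundary values $1$ and $0$. This function is smooth in $\tau$. We can write $\partial_\tau v_\tau|_{\tau=0}=v^1+\eta v^2$, where $v^1,v^2$ do not depend on $\eta$, and $v^1$ has zero boundary values and solves
\[
\Delta v^1=-R:D^2v_0=-\Big(v_0''-\frac{v_0'}{|w|}\Big)\frac{R^\circ w\cdot w}{|w|^2}.
\]
Here $v_0$ is radial and $R^\circ\ne0$ is the trace-free part of $R$. The right side is nonzero and has zero spherical means. The same is then true of $v^1$, so $v^1(z_0)>0$ for some $z_0$. Fix $\eta$ so small that $k_0=v^1(z_0)+\eta v^2(z_0)>0$.

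Let $z(s)=z_0-\frac12s^2Rz_0+O(s^3)$ be the solution of \eqref{Jac} with $z'(0)=0$. Then
\[
u^0(s,z(s))=v_0(z_0)+k_0s^2+O(s^3).
\]
This has a strict local minimum at $s=0$, contrary to Step 2.

\subsection{Constant curvature: CASE 2, $n=2$}

Use geodesic polar coordinates $g=dr^2+J^2d\phi^2$, where $J_{rr}+KJ=0$. Take a point $x_0$ on the ray $\phi=0$. Intersect two small geodesic balls about $x_0$ with $\{\phi<0\}$ and $\{\phi<\e\}$. This gives a convex ring, and Lemma \ref{slab} applies with
\[
G=\Delta_g\phi/|\nabla\phi|^2=-J_\phi/J .
\]
A geodesic written as a graph $\phi(r)$ satisfies $(J^2\phi')'=O(\phi'^2)$. So for each solution $\sigma(r)$ of $(J(r,0)^2\sigma')'=0$ there are geodesics $\phi=\e/2+\e^2(\sigma(r)+o(1))$. By \eqref{lim}, $-\sigma-G/8$ is quasiconcave in $r$ for each such $\sigma$.

These $\sigma$ are the affine functions of $\int J^{-2}dr$. Hence $G$ is convex in that variable, that is, $(J^2G_r)_r\ge0$. Replacing $\phi$ by $-\phi$ gives the opposite inequality. But
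\[
(J^2G_r)_r=J_{rr}J_\phi-JJ_{\phi rr}=J^2K_\phi .
\]
So $K_\phi(x_0)=0$. The point and the direction of the ray are arbitrary, so $K$ is constant.

\medskip
Parts (1) and (2) of Theorem \ref{T3} now follow from \eqref{Bel} and Theorem \ref{T1}. Indeed, for $\lambda>0$ we have $V^{-1/2}=\lambda^{-1/2}\sqrt{1+K|x|^2}$, which is concave exactly when $K\le0$.

\subsection{The heat equation in hyperbolic space}

Suppose that the property in Theorem \ref{T3}(3) holds. Letting $t\to\infty$, part (1) shows that the curvature is a constant $K$. By \eqref{Bel} and Theorem \ref{T2}(3), $K\le0$. In view of Theorem \ref{Borell}, the next result completes the proof of Theorem \ref{T3}.

\begin{proposition}
For every $n\ge2$ there is a convex ring in $\mathbb H^n$ for which the solution of \eqref{P} is not space-time quasiconcave.
\end{proposition}

\begin{proof}
Assume the contrary. We use the upper half-space model, with coordinates $(x,y)$, $y>0$.

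\emph{Step 1: an explicit limit of solutions.} The diffusion generated by $\Delta_g$ satisfies
\[
d\log Y=\sqrt2\,dW-(n-1)\,dt,\qquad dX_1=\sqrt2\,Y\,dW',
\]
with independent Brownian motions $W,W'$. Let $B_j$ be concentric geodesic balls of radius $j$, and take
\[
\Omega_1=B_j\cap\{y>1,\ x_1>1/j\},\qquad\Omega_0=B_{j+1}\cap\{x_1>0\}.
\]
These are convex rings. As $j\to\infty$ their solutions increase to a space-time quasiconcave function $u$. Write $y=e^{-r}$ with $r>0$. Let $T$ be the first time at which $Y=1$, and let $\mathcal A=\int_0^TY^2dt$. Conditioning on $W$ gives
\[
u(x_1,r,t)=\mathbb E\Big[\operatorname{erf}\Big(\frac{x_1}{2\sqrt{\mathcal A}}\Big);\,T\le t\Big].
\]
For $r\ge1$, on the event $\{T<\infty\}$, $e^2\mathcal A$ is at least the time that $\log Y$ needs to leave $(-1,0)$ after it first reaches $-\frac12$. So for each $q$, $\mathbb E[\mathcal A^{-q};T<\infty]$ is bounded uniformly in $r\ge1$. It follows that, locally uniformly,
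\[
\e^{-1}u(\e x_1,r,t)\to\frac{x_1}{F(r,t)},\qquad\frac1F=\mathbb E\big[(\pi\mathcal A)^{-1/2};\,T\le t\big].
\]

\emph{Step 2: a consequence of quasiconcavity.} In the $(x_1,y)$-plane the curves $x_1=\e(\alpha+\beta(x_1^2+y^2))$ are geodesics. Their arclength tends to $r$ as $\e\to0$. So $(\alpha+\beta e^{-2r})/F$ is quasiconcave along every line $t=t_0+kr$, where it is positive.

Take three points on such a line with $1\le r_0<r_1<r_2$, and let $F_0,F_1,F_2$ be the values of $F$ there. Choose $\alpha,\beta$ so that the quotient equals $1$ at both ends. Then it is at least $1$ at the middle point, which gives
\begin{equation}\label{F}
F_1\le F_2+e^{-2(r_1-r_0)}F_0 .
\end{equation}

\emph{Step 3: large distances.} The density of $T$ is $r(4\pi t^3)^{-1/2}e^{-I(r,t)}$, where
\[
I(r,t)=\frac{(r+(n-1)t)^2}{4t}.
\]
In the region $0<(n-1)t<r$ we have $I_t<0$. Use $\mathcal A\le t$ for one bound, and H\"older's inequality with the moments from Step 1 for the other. In this region we get
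\[
\lim_{N\to\infty}N^{-1}\log F(Nr,Nt)=I(r,t).
\]
Applying \eqref{F} to the three points multiplied by $N$ therefore gives
\[
I_1\le\max\{I_2,\ I_0-2(r_1-r_0)\}.
\]
Since $I_t\ne0$, we can choose the line so that $dI/dr=-1$ along it at some point of the region. For three points near that one, $I_1>I_2$ and $I_1>I_0-2(r_1-r_0)$. This is a contradiction.
\end{proof}

\section{Quasilinear and subelliptic equations}

\subsection{Proof of Theorem \ref{T4}}

Write $x=(x',s)\in\R^{n-1}\times\R$. Let $R(s)$ and $\rho(s)$ be affine and positive near $s=0$, and take $\ell=|x'|-R(s)$. This function is convex, and it is affine on each half-plane bounded by the axis. Put $k=|\nabla\ell|=(1+R'^2)^{1/2}$ and $q=\rho/k$.

On the cone $\{\ell=0\}$ we have $|\nabla\phi|=1/q$, $D^2\ell\,\nabla\ell=0$, $\Delta\ell=(n-2)/R$, and
\[
D^2\phi=\rho^{-1}D^2\ell-\rho^{-2}(\nabla\ell\otimes\nabla\rho+\nabla\rho\otimes\nabla\ell).
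\]
For the operator in \eqref{Q} this gives
\[
\rho G=(n-2)\frac{\Phi(q)^2}{R}+\frac{2R'\rho'}{k^2}\,\rho,\qquad\Phi(q)=q\,\Theta(1/q)^{-1/2}.
\]
The last term is affine in $s$. By Lemma \ref{test}, $\Phi(q(s))^2/R(s)$ is convex near $s=0$ for all positive affine functions $q$ and $R$.

Take $q=q_0+s$ and $R=\Phi(q_0)+\Phi'(q_0)s$. The second derivative at $s=0$ is $2\Phi''(q_0)$, so $\Phi''\ge0$. Since $\Phi''(q)=q^{-3}(\Theta^{-1/2})''(1/q)$, the theorem follows. \qed

\subsection{The Heisenberg group}

On $\R^3$ let $X_1=\partial_1-\frac12x_2\partial_3$, $X_2=\partial_2+\frac12x_1\partial_3$ and $L=X_1^2+X_2^2$. A set is \emph{horizontally convex} if it contains every horizontal segment whose ends it contains. This is weaker than Euclidean convexity.

\begin{proposition}
There is a Euclidean convex ring in $\R^3$ whose potential for $X_1^2+X_2^2$ has a superlevel set that is not horizontally convex.
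\end{proposition}

\begin{proof}
Take the ring \eqref{ring} with $x_0=0$, $\ell=x_1$ and $\rho=1+x_2-x_3$. For small $r$ its flat faces are noncharacteristic. So the Perron solution $u_\e$ is smooth in the ring and attains its data on these faces. Lemma \ref{slab} allows degenerate operators, and it applies to $\e u_\e$ in a slightly smaller ball. On $\{x_1=0\}$ we find $G=-2\Gamma(\ell,\rho)=-x_2$.

The line $x_\e(s)=\big(\frac\e2(1+s),\,s,\,\frac\e4s\big)$ is horizontal, and $\ell-\e\rho/2=\e^2s/8$ on it. By \eqref{lim},
\[
\e^{-1}\big(u_\e(x_\e(s))-\tfrac12\big)\longrightarrow-\frac{s}{8(1+s)}+\frac s8=\frac{s^2}{8(1+s)} .
\]
Fix a small $s>0$. For small $\e$, the value of $u_\e$ at $x_\e(0)$ is then smaller than its values at both $x_\e(s)$ and $x_\e(-s)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGMX} B. Bian, P. Guan, X.-N. Ma, L. Xu, A constant rank theorem for quasiconcave solutions of fully nonlinear partial differential equations, Indiana Univ. Math. J. 60 (2011).
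\bibitem{BLS} C. Bianchini, M. Longinetti, P. Salani, Quasiconcave solutions to elliptic problems in convex rings, Indiana Univ. Math. J. 58 (2009).
\bibitem{Bo82} C. Borell, Brownian motion in a convex ring and quasi-concavity, Comm. Math. Phys. 86 (1982).
\bibitem{Bo85} C. Borell, Greenian potentials and concavity, Math. Ann. 272 (1985).
\bibitem{CS} L. Caffarelli, J. Spruck, Convexity properties of solutions to some classical variational problems, Comm. Partial Differential Equations 7 (1982).
\bibitem{CW1} A. Chau, B. Weinkove, Counterexamples to quasiconcavity for the heat equation, arXiv:1802.04770.
\bibitem{CW2} A. Chau, B. Weinkove, Strong space-time convexity and the heat equation, arXiv:1903.03208.
\bibitem{CMS} C. Chen, X.-N. Ma, P. Salani, On space-time quasiconcave solutions of the heat equation, arXiv:1405.6373.
\bibitem{Ga} R. Gabriel, A result concerning convex level surfaces of 3-dimensional harmonic functions, J. London Math. Soc. 32 (1957).
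\bibitem{HNS} F. Hamel, N. Nadirashvili, Y. Sire, Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples, arXiv:1304.3355.
\bibitem{IS} K. Ishige, P. Salani, Parabolic quasi-concavity for solutions to parabolic problems in convex rings, Math. Nachr. 283 (2010).
\bibitem{ITT} K. Ishige, A. Takatsu, H. Tokunaga, Non-preservation of concavity properties by the Dirichlet heat flow on Riemannian manifolds, preprint.
\bibitem{JT} S. Janson, J. Tysk, Preservation of convexity of solutions to parabolic equations, J. Differential Equations 206 (2004).
\bibitem{Ko} N. Korevaar, Convexity of level sets for solutions to elliptic ring problems, Comm. Partial Differential Equations 15 (1990).
\bibitem{Le} J. Lewis, Capacitary functions in convex rings, Arch. Rational Mech. Anal. 66 (1977).
\bibitem{MZ} X.-N. Ma, Y. Zhang, The convexity and the Gaussian curvature estimates for the level sets of harmonic functions on convex rings in space forms, J. Geom. Anal. 24 (2014).
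\bibitem{MS} R. Monneau, H. Shahgholian, Non-convexity of level sets in convex rings for semilinear elliptic problems, Indiana Univ. Math. J. 54 (2005).
\bibitem{Pa} M. Papadimitrakis, On convexity of level curves of harmonic functions in the hyperbolic plane, Proc. Amer. Math. Soc. 114 (1992).
\bibitem{Qi} L. Qin, A counterexample to quasiconcavity for the Gaussian $p$-capacity potentials in convex rings, arXiv:2609.14194.
\bibitem{Va} S. R. S. Varadhan, Diffusion processes in a small time interval, Comm. Pure Appl. Math. 20 (1967).
\bibitem{Wa} X.-J. Wang, Counterexample to the convexity of level sets of solutions to the mean curvature equation, J. Eur. Math. Soc. 16 (2014).
\bibitem{Yu} Y. Yuan, On a subproblem of trust region algorithms for constrained optimization, Math. Programming 47 (1990).
\bibitem{Zh} Y. R.-Y. Zhang, A short survey on the convexity of level sets for divergence-form elliptic equations, arXiv:2610.39391.
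\end{thebibliography}

\end{document}
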